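\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Metric surfaces with unbounded area density]{Uniformization of metric surfaces with unbounded area density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a metric surface of locally finite area is quasiconformally equivalent to a Riemannian surface. By a theorem of Rajala, this is the case if the ratio $\Hd^2(B(x,r))/r^2$ is bounded.

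We show that it suffices for the supremum of this ratio over small radii to be exponentially integrable, and we determine exactly which subexponential conditions suffice. This is an intrinsic counterpart of David's theorem on the Beltrami equation. We also show that finite lower density at every point suffices, and that on a singular set of Assouad dimension less than two, the volume test for parabolicity suffices. These results follow from a characterization of quasiconformal uniformizability by cut-off functions. As an application, we obtain a criterion for conformal welding with removable welding curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $(X,d)$ is a \emph{metric surface}: a separable metric space, homeomorphic to a connected $2$-manifold without boundary, whose Hausdorff measure $\mu=\Hd^2$ is locally finite. We call $X$ \emph{uniformizable} if it admits a quasiconformal homeomorphism, in the geometric sense, onto a Riemannian surface. For a sphere, this means quasiconformal equivalence with $\mathbb{S}^2$. We write
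\begin{gather*}
 \Theta(x,r)=\frac{\mu(B(x,r))}{r^2},\qquad M_R(x)=\sup_{0<r<R}\Theta(x,r),\\
 \Sigma=\Big\{x\in X\colon \lim_{r\to0^+}\Theta(x,r)=\infty\Big\},
\end{gather*}
and refer to $\Sigma$ as the \emph{singular set}.

Rajala \cite{Raj17} characterized the uniformizable planes and spheres by \emph{reciprocality}, a condition on the moduli of all quadrilaterals. It is hard to verify directly, and the basic sufficient condition is the boundedness of $\Theta$ \cite[Theorem 1.6]{Raj17}. Rajala, Rasimus and Romney showed that the bound is needed only for radii below a threshold depending on the centre \cite[Proposition 3.9]{RRR21}. Every metric surface has a \emph{weakly} quasiconformal parametrization, by work of Ntalampekos and Romney \cite{NR23,NR22}; see also Meier and Wenger \cite{MW21}. So the remaining problem is to decide when this map is quasiconformal. The survey \cite{Nta25} gives further background.

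Ikonen \cite{Iko21} examined this problem for spheres glued from two hemispheres. In that family he found two sufficient conditions: a bound for the \emph{lower} density along the seam, and the existence of an extension of the gluing map with \emph{exponentially integrable} distortion. We show that both kinds of condition have intrinsic versions that are valid on every metric surface, and we find their optimal form.

Our main result is the following.

\begin{thm}\label{thm:david}
Let $\A\colon[0,\infty)\to[0,\infty)$ be nondecreasing, set $\A(\infty)=\infty$, and suppose that
\begin{equation}\label{eq:div}
 \int_1^\infty\frac{\A(t)}{t^2}\,dt=\infty .
\end{equation}
If every point of $X$ has an open neighbourhood $V$ such that
\begin{equation}\label{eq:exp}
 \int_V e^{\A(M_R)}\,d\mu<\infty\quad\text{for some $R>0$},
\end{equation}
then $X$ is uniformizable. If \eqref{eq:div} fails, there is a metric surface that satisfies \eqref{eq:exp} with $V=X$ and is not uniformizable.
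\end{thm}

In particular, local integrability of $e^{pM_1}$ for some $p>0$ suffices. Thus Theorem \ref{thm:david} extends Rajala's criterion as David's theorem \cite{Dav88} extends the measurable Riemann mapping theorem. The threshold \eqref{eq:div} is the one known from the theory of mappings of finite distortion; see \cite{Leh70}, \cite{KKMOZ03} and \cite[Chapter 20]{AIM09}.

The planar methods do not apply here, since no chart is given and there is no Beltrami equation to solve. Neither a doubling property nor a Poincar\'e inequality is assumed. We use a stopping time argument instead. The balls of the $j$th generation have area ratio at most about $\A^{-1}(j)$, and they contribute about $1/\A^{-1}(j)$ to a weighted covering of $\Sigma$. The generations satisfy a Carleson packing condition, and \eqref{eq:div} makes the total weight infinite.

Our second result requires just one sequence of good radii at each point, with no uniformity.

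\begin{thm}\label{thm:liminf}
If
\[
 \liminf_{r\to0^+}\frac{\mu(B(x,r))}{r^2}<\infty\quad\text{for every $x\in X$},
\]
then $X$ is uniformizable. On the other hand, whenever $\phi(r)\to\infty$ as $r\to0^+$, there are a non-uniformizable metric surface and $r_0>0$ such that $\Theta(x,r)\le\phi(r)$ for all $x$ and all $r<r_0$.
\end{thm}

The hypothesis was known to make the weakly quasiconformal parametrization a homeomorphism, because it forces points to have zero capacity \cite[Theorem 7.4]{NR23}. Zero capacity of points does not imply uniformizability \cite[Proposition 1.11]{NR22}. The passage to a lower limit is analogous to the theorem of Heinonen and Koskela on the metric definition of quasiconformality \cite{HK95}; see also \cite{BKR07}.

By Theorem \ref{thm:liminf}, no unbounded rate of growth can be allowed on all of $X$. This changes when the singular set is small.

\begin{thm}\label{thm:small}
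Each of the following conditions implies that $X$ is uniformizable.
\begin{enumerate}
 \item $\Sigma$ has Hausdorff dimension less than two, and for every $x\in\Sigma$ we have $\mu(B(x,r))=O(r^2\log(1/r))$ as $r\to0^+$.
 \item $\Sigma$ is a countable union of sets of Assouad dimension less than two, and
 \begin{equation}\label{eq:volume}
  \int_0^1\frac{r\,dr}{\mu(B(x,r))}=\infty\quad\text{for every $x\in\Sigma$}.
 \end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{eq:volume} is the local form of the classical volume test for parabolicity \cite{Gri99}. It says that $x$ has zero capacity for reasons of area alone. The examples in Section \ref{sec:remarks} show that the assumptions on the dimension cannot be dropped, and that $\log(1/r)$ cannot be replaced by a higher power of itself.

We apply (2) to the space $Z$ obtained by gluing two hemispheres along an orientation-preserving homeomorphism $g\colon\mathbb{S}^1\to\mathbb{S}^1$. Let $v_g$ be the almost everywhere defined derivative of $g$ with respect to arc length, and set $s(I)=\int_I\min\{1,v_g\}$ for arcs $I$. If $s$ is positive on all arcs and $r$ is small, let $I(x,r)$ be the arc that $x$ divides into two arcs of $s$-measure $r$.

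\begin{cor}\label{cor:weld}
Suppose that $s(I)>0$ for every nondegenerate arc $I$ and that
\begin{equation}\label{eq:weld}
 \int_0\frac{dr}{|I(x,r)|+|g(I(x,r))|}=\infty\quad\text{for every $x\in\mathbb{S}^1$}.
\end{equation}
Then $Z$ is quasiconformally equivalent to $\mathbb{S}^2$, and $g$ is a welding homeomorphism with conformally removable welding curves.
\end{cor}

The sufficient conditions in \cite{Iko21} require $g^{-1}$ to be absolutely continuous. Here both $g$ and $g^{-1}$ may have singular parts; see Remark \ref{rem:singular}.

All of these results come from one necessary and sufficient condition. A \emph{cut-off function} is a continuous $\varphi\colon X\to[0,1]$ having a weak upper gradient in $L^2(X)$. Its minimal weak upper gradient is denoted by $\rho_\varphi$.

\begin{defi}\label{def:bessel}
A set $E\subset X$ is a \emph{Bessel set} if there is a constant $A<\infty$ with the following property. For every $\epsilon>0$ there are countably many cut-off functions $\varphi_i$ with $\diam\spt\varphi_i<\epsilon$, and weights $c_i>0$, such that
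\begin{align}
 \sum_{i\colon\varphi_i(x)=1}c_i&\ge1&&\text{for every $x\in E$},\label{eq:B1}\\
 \sum_ic_i\Big(\int_X\rho_{\varphi_i}w\,d\mu\Big)^2&\le A\int_Xw^2\,d\mu&&\text{for every nonnegative $w\in L^2(X)$}.\label{eq:B2}
\end{align}
\end{defi}

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
 \item $X$ is uniformizable;
 \item $X$ is a countable union of Bessel sets;
 \item $\Sigma$ is a countable union of Bessel sets.
\end{enumerate}
\end{thm}

The main implication is ``(2) $\Rightarrow$ (1)''. A length--area estimate bounds the oscillation of the inverse of a weakly quasiconformal parametrization by pairing $\rho_\varphi$ with one fixed function $G\in L^2$. The Bessel inequality \eqref{eq:B2} allows us to sum these bounds along paths, and this gives the missing Sobolev regularity of the inverse. The constants $A$ of the individual sets do not enter the final estimate.

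Section \ref{sec:prelim} collects the results we rely on. In Section \ref{sec:bessel} we prove the equivalence of (1) and (2) in Theorem \ref{thm:criterion}. In Section \ref{sec:packing} we construct Bessel sets from families of balls and finish the proof of that theorem. The sufficiency statements of Theorems \ref{thm:david} and \ref{thm:small} are proved in Section \ref{sec:unbounded}, and Corollary \ref{cor:weld} in Section \ref{sec:hemi}. Section \ref{sec:remarks} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Balls are open, and $\lambda B=B(x,\lambda r)$ if $B=B(x,r)$. We write $|E|$ for Lebesgue outer measure on the line, the circle or the plane. The norm and inner product of $L^2(X,\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. By the \emph{covering theorem} we mean that any family of balls in $X$ with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the whole family.

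A set $E$ has \emph{Assouad dimension less than two} if there are $C_0\ge1$ and $0<\alpha<2$ such that, for $0<t\le T$, every $t$-separated subset of $E$ of diameter at most $T$ has at most $C_0(T/t)^\alpha$ points.

\subsection{Metric Sobolev spaces}
The \emph{modulus} $\Mod\Gamma$ of a path family is the infimum of $\int\rho^2\,d\mu$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all rectifiable $\gamma\in\Gamma$. ``Almost every path'' means every nonconstant rectifiable path outside a family of modulus zero. A Borel function $\rho\ge0$ is an \emph{upper gradient} of a map $u$ if $\int_\gamma\rho\,ds$ bounds the distance between the endpoints of $u\circ\gamma$ for every rectifiable $\gamma$. It is a \emph{weak upper gradient} if this holds for almost every $\gamma$. A continuous map belongs to $N^{1,2}_{\mathrm{loc}}$ if it has a weak upper gradient in $L^2_{\mathrm{loc}}$.

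We use the following facts from \cite[Chapters 5 and 6]{HKST15}.
\begin{itemize}
 \item On almost every path, a given weak upper gradient satisfies its defining inequality on all subpaths, a given $L^2$-function is integrable, and a given null set has zero length.
 \item For a cut-off function $\varphi$, the function $\rho_\varphi$ is an $L^2$-limit of upper gradients, and it vanishes almost everywhere on $\{\varphi=0\}$.
 \item If $u\in N^{1,2}_{\mathrm{loc}}$, then for almost every $\gamma$ the path $u\circ\gamma$ is rectifiable, and $\int_{u\circ\gamma}\rho\,ds\le\int_\gamma(\rho\circ u)\rho_u\,ds$ for all Borel $\rho\ge0$.
 \item (Fuglede's lemma) If $\rho_n\to\rho$ in $L^2$, then along a subsequence $\int_\gamma|\rho_n-\rho|\,ds\to0$ for almost every $\gamma$.
\end{itemize}

For a ball $B=B(x,r)$ with $\mu(2B)<\infty$, we have the cut-off function
\begin{equation}\label{eq:ballcutoff}
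 \varphi_B=\min\big\{1,(2-d(x,\cdot)/r)_+\big\},\qquad \rho_{\varphi_B}\le r^{-1}\chi_{2B}.
\end{equation}

\subsection{Measure theory}
By \cite[2.10.19]{Fed69},
\begin{equation}\label{eq:positive}
 \limsup_{r\to0^+}\Theta(x,r)>0\quad\text{for $\mu$-almost every $x$}.
\end{equation}
The next two lemmas are standard, and we include their short proofs.

\begin{lemm}\label{lem:density}
Let $0\le G\in L^1(X)$ and $G^*(x)=\limsup_{r\to0^+}r^{-2}\int_{B(x,r)}G\,d\mu$. Then $G^*\le25\pi G$ almost everywhere.
\end{lemm}
\begin{proof}
Let $t>0$, let $H=\{25\pi G<t<G^*\}$, and let $U\supset H$ be open. Apply the covering theorem to small balls $B(x,r)\subset U$ with $x\in H$ and $\int_{B(x,r)}G\,d\mu>tr^2$. This gives $t\mu(H)\le25\pi\int_UG\,d\mu$. By outer regularity we may replace $U$ by $H$, which forces $\mu(H)=0$. Now let $t$ run through the positive rationals.
\end{proof}

\begin{lemm}\label{lem:measure}
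If $\alpha>0$ and $\Hd^\alpha(N)=0$, there is a finite Borel measure $\omega$ on $X$ such that $\limsup_{r\to0^+}r^{-\alpha}\omega(B(x,r))=\infty$ for every $x\in N$.
\end{lemm}
\begin{proof}
For each $n$, cover $N$ by balls $B(y_{n,i},t_{n,i})$ with $\sum_it_{n,i}^\alpha\le4^{-n}$. Let $\omega$ be the sum of point masses of size $2^nt_{n,i}^\alpha$ at the points $y_{n,i}$. If $x\in B(y_{n,i},t_{n,i})$, then $\omega(B(x,t_{n,i}))\ge2^nt_{n,i}^\alpha$.
\end{proof}

We also need an elementary fact about real functions. Suppose that $\psi\colon[0,\ell]\to\R$ satisfies $\limsup_{t'\to t}|\psi(t')-\psi(t)|/|t'-t|\le b(t)<\infty$ on a measurable set $T$, where $b$ is measurable. Then
\begin{equation}\label{eq:saks}
 |\psi(T)|\le\int_Tb(t)\,dt .
\end{equation}
This is seen by splitting $T$ into countably many pieces on which $b$ is almost constant and $\psi$ is Lipschitz with almost that constant.

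\subsection{Quasiconformal mappings}
A homeomorphism $\psi$ between metric surfaces is \emph{$K$-quasiconformal} if $K^{-1}\Mod\Gamma\le\Mod\psi\Gamma\le K\Mod\Gamma$ for all path families $\Gamma$. If such a $\psi$ takes values in the plane, then by \cite[Theorem 1.1]{Wil12},
\begin{equation}\label{eq:williams}
 \psi\in N^{1,2}_{\mathrm{loc}}\quad\text{and}\quad\int_E\rho_\psi^2\,d\mu\le K|\psi(E)|\quad\text{for all Borel sets $E$}.
\end{equation}

Our starting point is \cite[Theorem 1.2]{NR22}, combined with the analytic description of the modulus inequality in \cite[Theorem 1.4]{NR23}.

\begin{thm}\label{thm:NR}
Let $V$ be a metric surface homeomorphic to $\R^2$, and let $K=4/\pi$. There is a continuous, proper surjection $h\colon\Omega\to V$ with connected fibres, where $\Omega$ is the unit disk or the plane, such that $\Mod\Gamma\le K\Mod h\Gamma$ for all path families in $\Omega$. Moreover, $h\in N^{1,2}_{\mathrm{loc}}$ and
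\begin{equation}\label{eq:NR}
 \int_{h^{-1}(E)}\rho_h^2\,dz\le K\mu(E)\quad\text{for all Borel sets $E\subset V$}.
\end{equation}
\end{thm}

Uniformizability is a local property, by \cite[Theorem 1.3]{Iko19}.

\begin{thm}\label{thm:local}
If every point of $X$ has a neighbourhood admitting a quasiconformal homeomorphism onto a planar domain, then $X$ is uniformizable.
\end{thm}

\section{Bessel sets}\label{sec:bessel}
In this section, we prove the following part of Theorem \ref{thm:criterion}.

\begin{prop}\label{prop:bessel}
A metric surface is uniformizable if and only if it is a countable union of Bessel sets.
\end{prop}

Assume first that $X$ is such a union. Fix a point of $X$, a neighbourhood $V$ of it that is homeomorphic to $\R^2$, and $h\colon\Omega\to V$ as in Theorem \ref{thm:NR}. Let $W$ be a domain containing the point and having compact closure in $V$. Choose $\epsilon_0>0$ so that the closed $\epsilon_0$-neighbourhood $W^*$ of $W$ in $X$ is a compact subset of $V$. Then $\Omega^*=h^{-1}(W^*)$ is compact.

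\begin{lemm}\label{lem:G}
There is a nonnegative Borel function $G\in L^2(X)$, vanishing outside $W^*$, with the following properties.
\begin{enumerate}
 \item $\int_EG^2\,d\mu\le K|h^{-1}(E)|$ for every Borel set $E\subset W^*$.
 \item Let $\varphi$ be a cut-off function supported in $W^*$, and let $F\subset\Omega$ be a connected set on which $\varphi\circ h\ge t>0$. Then $t\diam F\le\langle\rho_\varphi,G\rangle$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\kappa$ be the push-forward under $h$ of the measure $\chi_{\Omega^*}\rho_h\,dz$. If $w\ge0$ is a Borel function vanishing outside a Borel set $E\subset W^*$, then the Cauchy--Schwarz inequality and \eqref{eq:NR} give
\[
 \int w\,d\kappa=\int_{h^{-1}(E)}(w\circ h)\rho_h\,dz\le\big(K|h^{-1}(E)|\big)^{1/2}\|w\| .
\]
Hence $d\kappa=G\,d\mu$ for a function $G$ satisfying (1). In particular, $G\in L^2(X)$.

For (2), let $\rho\in L^2(X)$ be an upper gradient of $\varphi$. Then $(\rho\circ h)\rho_h$ is a weak upper gradient of $\varphi\circ h$. Let $z,z'\in F$ be distinct. Since $F$ is connected, it meets every line $L$ that crosses the segment $[z,z']$ perpendicularly. Since $\varphi\circ h$ has compact support in $\Omega$, the line $L$ contains a segment in $\Omega^*$ joining a point of $F$ to a zero of $\varphi\circ h$. Thus
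\[
 t\le\int_{L\cap\Omega^*}(\rho\circ h)\rho_h\,ds
\]
for almost every such $L$. Fubini's theorem gives $t|z-z'|\le\langle\rho,G\rangle$, and we let $\rho$ tend to $\rho_\varphi$ in $L^2$.
\end{proof}

\begin{lemm}\label{lem:injective}
The fibre $h^{-1}(x)$ is a single point for every $x\in W$.
\end{lemm}
\begin{proof}
The point $x$ lies in a Bessel set, with constant $A$, say. Take $\varphi_i$ and $c_i$ as in Definition \ref{def:bessel} for some $\epsilon<\epsilon_0$. If $\varphi_i(x)=1$, then $\varphi_i$ is supported in $B(x,\epsilon)$, and Lemma \ref{lem:G} gives
\[
 \diam h^{-1}(x)\le\langle\rho_{\varphi_i},G\chi_{B(x,\epsilon)}\rangle .
\]
We square this, multiply by $c_i$, and sum over these indices. By \eqref{eq:B1} and \eqref{eq:B2},
\[
 (\diam h^{-1}(x))^2\le A\int_{B(x,\epsilon)}G^2\,d\mu .
\]
The right-hand side tends to zero with $\epsilon$.
\end{proof}

Since $h$ is proper, it follows that $f=h^{-1}|_W$ is a homeomorphism from $W$ onto a planar domain. Let $u$ be either coordinate function of $f$. In the rest of the argument, paths $\gamma\colon[0,\ell]\to W$ are parametrized by arc length. The next lemma is the key step.

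\begin{lemm}\label{lem:lusin}
For almost every path $\gamma$ in $W$, the function $u\circ\gamma$ maps null sets to null sets.
\end{lemm}
\begin{proof}
Let $E$ be a Bessel set with constant $A$. It suffices to show that, for almost every $\gamma$, null subsets of $\gamma^{-1}(E)$ are mapped to null sets.

Fix an integer $n>1/\epsilon_0$, and take $\varphi_i$ and $c_i$ for $\epsilon=1/n$. We discard the functions whose supports miss $W$. The others are supported in $W^*$. Write $\rho_i=\rho_{\varphi_i}$ and
\[
 R_n=\sum_ic_i\langle\rho_i,G\rangle\rho_i .
\]
For $w\ge0$, the Cauchy--Schwarz inequality and \eqref{eq:B2} give $\langle R_n,w\rangle\le A\|G\|\|w\|$. Therefore $\|R_n\|\le A\|G\|$.

Let $\gamma$ be a path on all of whose subpaths each pair $(\varphi_i,\rho_i)$ satisfies the upper gradient inequality. Let $J\subset[0,\ell]$ be a compact interval with $\diam\gamma(J)>1/n$, and set
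\[
 T_i=\{t\in J\colon\varphi_i(\gamma(t))=1\}.
\]
Consider the components of $\{t\in J\colon\varphi_i(\gamma(t))>1/2\}$ that meet $T_i$. None of them is all of $J$, so each has an endpoint where $\varphi_i\circ\gamma=1/2$. The integral of $\rho_i\circ\gamma$ over each of them is thus at least $1/2$, and their number is at most $2\int_J\rho_i\circ\gamma\,dt$. By Lemma \ref{lem:G}, the image of each under $f\circ\gamma$ has diameter at most $2\langle\rho_i,G\rangle$. Consequently,
\[
 |u(\gamma(T_i))|\le4\langle\rho_i,G\rangle\int_J\rho_i\circ\gamma\,dt .
\]
By \eqref{eq:B1}, we have $\sum_ic_i\chi_{u(\gamma(T_i))}\ge1$ on $u(\gamma(J)\cap E)$. Integrating over the real line, we get
\begin{equation}\label{eq:pathbound}
 |u(\gamma(J)\cap E)|\le4\int_JR_n\circ\gamma\,dt .
\end{equation}

The sequence $(R_n)$ is bounded in $L^2$. By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge in $L^2$ to a Borel function $R\ge0$. For almost every $\gamma$ and every nondegenerate compact interval $J$, the inequality \eqref{eq:pathbound} holds for all large $n$, and hence for these convex combinations. Fuglede's lemma now shows that, for almost every $\gamma$, we have $R\circ\gamma\in L^1([0,\ell])$ and
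\[
 |u(\gamma(J)\cap E)|\le4\int_JR\circ\gamma\,dt\quad\text{for all compact intervals $J\subset[0,\ell]$}.
\]
A null set can be covered by countably many intervals over which the integrals of $R\circ\gamma$ have arbitrarily small sum. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bessel}]
We continue with the notation above. Let $\gamma$ be a path in $W$, let $x=\gamma(t)$, and suppose that $0<r=|t'-t|<\epsilon_0/2$. The subpath between $t$ and $t'$ stays in the set where $\varphi_{B(x,r)}=1$. By Lemma \ref{lem:G} and \eqref{eq:ballcutoff},
\[
 \frac{|u(\gamma(t'))-u(\gamma(t))|}{|t'-t|}\le\frac1{r^2}\int_{B(x,2r)}G\,d\mu .
\]
The upper limit as $t'\to t$ is therefore at most $4G^*(\gamma(t))$. By Lemma \ref{lem:density}, for almost every $\gamma$ this is at most $100\pi G(\gamma(t))<\infty$ for almost every $t$. The remaining values of $t$ have a null image by Lemma \ref{lem:lusin}. So \eqref{eq:saks} and the intermediate value theorem give
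\[
 |u(\gamma(\ell))-u(\gamma(0))|\le|u(\gamma([0,\ell]))|\le100\pi\int_\gamma G\,ds .
\]
Thus $CG$ is a weak upper gradient of $f$, where $C=200\pi$.

Let $\Gamma$ be a path family in $W$, and let $\rho$ be admissible for $f\Gamma$. Then $C(\rho\circ f)G$ is admissible for almost every path in $\Gamma$. By Lemma \ref{lem:G} (1),
\[
 \Mod\Gamma\le C^2\int_W(\rho\circ f)^2G^2\,d\mu\le C^2K\int\rho^2\,dz .
\]
Hence $\Mod\Gamma\le C^2K\Mod f\Gamma$. Theorem \ref{thm:NR} supplies the opposite inequality, so $f$ is quasiconformal. By Theorem \ref{thm:local}, $X$ is uniformizable.

Conversely, let $X$ be uniformizable. Then $X$ is a countable union of compact sets $E$, each contained in the domain of a $K'$-quasiconformal chart $\psi$ for some $K'$. Fix a $1$-Lipschitz function $\eta\colon\R^2\to[0,1]$ that equals one on the closed unit disk and vanishes outside $B(0,2)$. For small $\delta>0$, consider the cut-off functions
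\[
 \varphi_z=\eta\big((\psi-z)/\delta\big),
\]
extended by zero, where $z$ runs through the points of $\delta\mathbb{Z}^2$ within distance $\delta$ of $\psi(E)$. With unit weights they satisfy \eqref{eq:B1}, and the diameters of their supports tend to zero uniformly with $\delta$. By \eqref{eq:williams}, $\|\rho_{\varphi_z}\|^2\le4\pi K'$. Since the supports have overlap at most $25$, the Cauchy--Schwarz inequality gives \eqref{eq:B2} with $A=100\pi K'$.
\end{proof}

\section{Packings of balls}\label{sec:packing}
We now construct Bessel sets from the cut-off functions \eqref{eq:ballcutoff}. The first lemma is a version of the Carleson embedding theorem \cite{Car62}, with the usual proof. It requires no doubling property of $\mu$.

\begin{lemm}\label{lem:packing}
Let $B_i=B(x_i,r_i)$ be countably many balls and $m_i>0$. Suppose that for every $i$,
\begin{equation}\label{eq:packing}
 \mu(2B_i)+\sum_{\substack{k\colon r_k\le r_i\\ 2B_k\cap2B_i\ne\emptyset}}m_k\le Am_i .
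\end{equation}
Then the functions $\varphi_{B_i}$ with weights $c_i=r_i^2/m_i$ satisfy \eqref{eq:B2} with constant $8A^2$.
\end{lemm}
\begin{proof}
We may assume that the family is finite. Given $w\ge0$, let $a_i=m_i^{-1}\int_{2B_i}w\,d\mu$. The left-hand side of \eqref{eq:B2} is at most $\sum_im_ia_i^2$.

Let $t>0$. If $a_i>2At$, then $\int_{2B_i\cap\{w>t\}}w\,d\mu>Atm_i$, because $\mu(2B_i)\le Am_i$. Go through these indices in order of nonincreasing radius, and select $i$ if $2B_i$ misses the doubles of the balls already selected. By \eqref{eq:packing},
\[
 \sum_{a_i>2At}m_i\le A\sum_{i\text{ selected}}m_i\le\frac1t\int_{\{w>t\}}w\,d\mu .
\]
Consequently,
\[
 \sum_im_ia_i^2=8A^2\int_0^\infty t\sum_{a_i>2At}m_i\,dt\le8A^2\|w\|^2 .\qedhere
\]
\end{proof}

Next we set up the stopping time. For a finite Borel measure $\omega$ on $X$ and an integer $j\ge1$, let
\[
 s_j(x)=\sup\{s>0\colon\omega(B(x,s))\ge2^js^2\},
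\]
with $\sup\emptyset=0$. Then $s_j(x)$ is nonincreasing in $j$, and $s_j(x)^2\le2^{-j}\omega(X)$. If $s_j(x)>0$, then
\begin{equation}\label{eq:stop}
 \omega(B(x,s_j(x)))\ge2^js_j(x)^2\quad\text{and}\quad\omega(B(x,s))<2^js^2\ \text{ for $s>s_j(x)$}.
\end{equation}
If $\limsup_{s\to0^+}s^{-2}\omega(B(x,s))=\infty$, then $s_j(x)>0$ for all $j$.

\begin{prop}\label{prop:stop}
Let $\mathcal{J}$ be a set of positive integers. Let $(\Phi_j)_{j\in\mathcal{J}}$ be positive numbers such that
\begin{equation}\label{eq:slow}
 \Phi_j\le\Phi_{j'}\le2^{(j'-j)/2}\Phi_j\quad\text{whenever $j<j'$ belong to $\mathcal{J}$}.
\end{equation}
Set $E_j=\{x\colon s_j(x)>0,\ \Theta(x,10s_j(x))\le\Phi_j\}$. Then
\[
 E=\Big\{x\in X\colon\sum_{j\in\mathcal{J}\colon x\in E_j}\Phi_j^{-1}=\infty\Big\}
\]
is a Bessel set.
\end{prop}
\begin{proof}
Given $\epsilon>0$, discard finitely many $j$ so that $20s_j<\epsilon$ everywhere for the remaining ones. This does not change $E$. For each remaining $j\in\mathcal{J}$, the covering theorem gives disjoint balls $B(x,s)$, with $x\in E_j$ and $s=s_j(x)$, such that the balls $B=B(x,5s)$ cover $E_j$. We say that these balls belong to generation $j$, and give $B$ the mass $m=\Phi_js^2$. Its weight in Lemma \ref{lem:packing} is $25/\Phi_j$, so \eqref{eq:B1} holds on $E$.

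It remains to verify \eqref{eq:packing}, with an absolute constant, for all generations together. The definition of $E_j$ gives $\mu(2B)\le100m$. Let $B'=B(x',5s')$ be a ball of generation $j'$ with $s'\le s$ and $2B'\cap2B\ne\emptyset$. Then $d(x,x')<20s$, so
\[
 B(x,s)\subset B(x',21s)\quad\text{and}\quad B(x',s')\subset B(x,21s).
\]
The first inclusion and \eqref{eq:stop} give $2^js^2<441\cdot2^{j'}s^2$, whence $j'\ge j-8$. For a fixed $j'$, the balls $B(x',s')$ are disjoint. So the second inclusion and \eqref{eq:stop} give
\[
 \sum(s')^2\le2^{-j'}\omega(B(x,21s))\le441\cdot2^{j-j'}s^2 ,
\]
where the sum is over all such $B'$ of generation $j'$. The total mass of the balls $B'$ is therefore at most
\[
 441s^2\sum_{j'\in\mathcal{J},\ j'\ge j-8}2^{j-j'}\Phi_{j'} .
\]
By \eqref{eq:slow}, this is at most an absolute constant times $\Phi_js^2=m$.
\end{proof}

\begin{prop}\label{prop:regular}
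The set $X\setminus\Sigma$ is a countable union of Bessel sets.
\end{prop}
\begin{proof}
Let $N$ be the set where $\lim_{r\to0^+}\Theta(x,r)=0$. By \eqref{eq:positive}, $\mu(N)=0$. Take $\omega$ from Lemma \ref{lem:measure} with $\alpha=2$, and let $\Phi_j=1$ for all $j\ge1$. Each $x\in N$ belongs to $E_j$ for all large $j$, so $N$ is a Bessel set by Proposition \ref{prop:stop}.

For an integer $n\ge1$, let $F_n$ be the set of points $x$ for which there are arbitrarily small $s>0$ with
\begin{equation}\label{eq:twoscales}
 \Theta(x,s)\ge1/n\quad\text{and}\quad\Theta(x,21s)\le n .
\end{equation}
We claim that every $x\notin\Sigma\cup N$ lies in some $F_n$. This is clear if the upper limit of $\Theta(x,r)$ is finite, since it is positive. Suppose that it is infinite. Choose $n$ larger than the lower limit, and an arbitrarily small $t$ with $\Theta(x,t)\le n$. We cannot have $\Theta(x,21^{-k}t)\le n$ for all $k\ge1$, for then $\Theta(x,r)\le441n$ for all $r<t$. If $k$ is the first index for which this inequality fails, then $s=21^{-k}t$ satisfies \eqref{eq:twoscales}.

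Finally, we show that $F_n$ is a Bessel set. Given $\epsilon>0$, choose disjoint balls $B(x_i,s_i)$ satisfying \eqref{eq:twoscales}, with $20s_i<\epsilon$, such that the balls $B_i=B(x_i,5s_i)$ cover $F_n$. Let $m_i=s_i^2$. Then $c_i=25$ and $\mu(2B_i)\le441nm_i$. If $s_k\le s_i$ and $2B_k$ meets $2B_i$, then $B(x_k,s_k)\subset B(x_i,21s_i)$. Summing over these $k$, we get
\[
 \sum m_k\le n\sum\mu(B(x_k,s_k))\le n\,\mu(B(x_i,21s_i))\le441n^2m_i .
\]
So Lemma \ref{lem:packing} applies, with a constant that does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Proposition \ref{prop:bessel} shows that (1) and (2) are equivalent. Subsets of Bessel sets are Bessel sets, so (2) implies (3). Proposition \ref{prop:regular} gives the converse.
\end{proof}

The first assertion of Theorem \ref{thm:liminf} is the case $\Sigma=\emptyset$.

\section{Unbounded area density}\label{sec:unbounded}
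In each proof of this section, we verify condition (3) of Theorem \ref{thm:criterion}.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:david}]
By separability, it is enough to show that $\Sigma\cap V$ is a Bessel set whenever $V$ is open and \eqref{eq:exp} holds. We apply Proposition \ref{prop:stop} to the finite measure
\[
 d\omega=\chi_Ve^{\A(M_R)}\,d\mu .
\]
Let $x\in\Sigma\cap V$. Since $\omega\ge\mu$ on $V$, the radii $s_j=s_j(x)$ are positive. Let $j$ be so large that $B(x,10s_j)\subset V$ and $20s_j<R$, and write $\theta=\Theta(x,10s_j)$. For $y\in B(x,10s_j)$ we have
\[
 M_R(y)\ge\Theta(y,20s_j)\ge\theta/4 .
\]
Together with \eqref{eq:stop}, this gives
\[
 e^{\A(\theta/4)}\,\theta\,(10s_j)^2\le\omega(B(x,10s_j))<2^j(10s_j)^2 .
\]
Hence
\begin{equation}\label{eq:thetabound}
 \theta<1\quad\text{or}\quad\A(\theta/4)<j .
\end{equation}

We now choose $\mathcal{J}$ and $\Phi_j$. Let $a_k$ be the integer part of $\A(2^k)$. For $k\ge1$, define
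\[
 \mathcal{J}_k=\{j\in\mathbb{Z}\colon a_{k-1}+2k<j\le a_k\},\qquad\Phi_j=2^{k+2}\quad\text{for $j\in\mathcal{J}_k$},
\]
and let $\mathcal{J}=\bigcup_k\mathcal{J}_k$. If $j\in\mathcal{J}_k$ and $j'\in\mathcal{J}_{k'}$ with $k<k'$, then $j'-j>2k'$. This proves \eqref{eq:slow}. If $j\in\mathcal{J}_k$, then $j\le\A(2^k)$, so \eqref{eq:thetabound} implies $\theta\le\Phi_j$. Thus $x\in E_j$ for all large $j\in\mathcal{J}$.

Finally, summation by parts gives
\[
 4\sum_{k=1}^n\sum_{j\in\mathcal{J}_k}\Phi_j^{-1}\ge\sum_{k=1}^n\frac{a_k-a_{k-1}-2k}{2^k}\ge\frac12\sum_{k=1}^n\frac{a_k}{2^k}-\frac{a_0}2-4 .
\]
By \eqref{eq:div} and the monotonicity of $\A$, the right-hand side tends to infinity with $n$. So $\Sigma\cap V$ is contained in the Bessel set $E$ of Proposition \ref{prop:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small} (1)]
Choose $0<\alpha<2$ with $\Hd^\alpha(\Sigma)=0$, and take $\omega$ from Lemma \ref{lem:measure}. For $x\in\Sigma$, there are arbitrarily small $t$ with $\omega(B(x,t))\ge t^\alpha$. For such a $t$, let $L=(2-\alpha)\log_2(1/t)$. Then $s_j(x)\ge t$ for every $j\le L$. If $L$ is large and $L/2\le j\le L$, the radius $s_j(x)$ is small, and the hypothesis gives
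\[
 \Theta(x,10s_j(x))\le C_x\log(1/t)\le n_xj .
\]
Here $C_x$ and the integer $n_x$ do not depend on $t$.

For a fixed integer $n$, the numbers $\Phi_j=nj$, $j\ge3$, satisfy \eqref{eq:slow}. If $n=n_x$, then $x\in E_j$ for all $j$ in infinitely many disjoint blocks $[L/2,L]$. The sum of $\Phi_j^{-1}$ over each block is bounded from below by a positive constant. By Proposition \ref{prop:stop}, each set $\{x\in\Sigma\colon n_x=n\}$ is a Bessel set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small} (2)]
Let $E\subset\Sigma$ have Assouad dimension less than two, with constants $C_0$ and $\alpha$. We show that $E$ is a Bessel set. Put $\beta=(2-\alpha)/2$ and
\[
 \theta_k(x)=\max\{1,\Theta(x,2^{-k})\}.
\]
By \eqref{eq:volume}, we have $\sum_k\theta_k(x)^{-1}=\infty$ for every $x\in E$.

We first remove the scales at which the area ratio has grown too quickly. Given $\epsilon>0$, fix $k_0$ with $2^{-k_0}<\epsilon$. For $k\ge k_0$, let $E_k$ be the set of $x\in E$ for which $\theta_k(x)<\infty$ and
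\begin{equation}\label{eq:record}
 2^{-\beta k}\theta_k(x)\le2^{-\beta l}\theta_l(x)\quad\text{for all $k_0\le l\le k$}.
\end{equation}
Let $x\in E$ and $k\ge k_0$ with $\theta_k(x)<\infty$, and choose $l\in[k_0,k]$ minimizing $2^{-\beta l}\theta_l(x)$. Then $x\in E_l$ and $\theta_k(x)^{-1}\le2^{-\beta(k-l)}\theta_l(x)^{-1}$. Summing over $k$, we see that
\begin{equation}\label{eq:recordsum}
 \sum_{l\colon x\in E_l}\theta_l(x)^{-1}=\infty\quad\text{for every $x\in E$}.
\end{equation}

Let $r_k=2^{-k-3}$. Choose a maximal $r_k$-separated subset of $E_k\cap\{\theta_k<2\}$. Enlarge it successively to a maximal $r_k$-separated subset of $E_k\cap\{\theta_k<2^n\}$ for $n=2,3,\dots$, and let $N_k$ be the union of these sets. Then every $x\in E_k$ lies in a ball $B(y,r_k)$ with $y\in N_k$ and $\theta_k(y)\le2\theta_k(x)$.

Our family consists of the balls $B=B(y,r_k)$, where $k\ge k_0$ and $y\in N_k$, with masses $m=4^{-k}\theta_k(y)$. The corresponding weights are $(64\theta_k(y))^{-1}$, so \eqref{eq:recordsum} implies \eqref{eq:B1}.

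The doubles of the balls of any one radius can be split into at most $64C_0+1$ disjoint families. Adding the resulting inequalities \eqref{eq:B2}, we may therefore assume that the doubles of distinct balls of equal radius are disjoint. Fix a ball $B=B(y,r_k)$ of mass $m$. Clearly $\mu(2B)\le m$. Suppose that $k'>k$, $y'\in N_{k'}$, and $B(y',2r_{k'})$ meets $2B$. Then $d(y,y')<3r_k$, so $B(y',2^{-k-1})\subset B(y,2^{-k})$. By \eqref{eq:record},
\[
 \theta_{k'}(y')\le2^{\beta(k'-k)}\theta_{k+1}(y')\le4\cdot2^{\beta(k'-k)}\theta_k(y).
\]
For a fixed $k'$, there are at most $36C_02^{\alpha(k'-k)}$ such points $y'$. Their balls have total mass at most
\[
 144C_02^{(\alpha+\beta-2)(k'-k)}m=144C_02^{-\beta(k'-k)}m .
\]
Summing over $k'>k$ gives \eqref{eq:packing}, with a constant depending only on $C_0$ and $\alpha$. Lemma \ref{lem:packing} completes the proof.
\end{proof}

\section{Hemispheres}\label{sec:hemi}
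Let $Z$ be the union of the closed southern and northern hemispheres of $\mathbb{S}^2$, where each point $z$ of the southern boundary is identified with the point $g(z)$ of the northern boundary. The distance $d_Z$ is the infimum of the total spherical lengths of finite chains whose consecutive points lie in a common closed hemisphere. We identify the seam with the southern boundary.

We use the following results of Ikonen. Both inclusions are $1$-Lipschitz, and they are local isometries off the seam \cite[Lemma 3.3]{Iko21}. The distance between two points of the seam is the smaller of the $s$-measures of the two arcs joining them \cite[Proposition 3.6]{Iko21}. If $Z$ is quasiconformally equivalent to $\mathbb{S}^2$, then $g$ is a welding homeomorphism with conformally removable welding curves \cite[Theorem 1.6]{Iko21}.

\begin{proof}[Proof of Corollary \ref{cor:weld}]
Since $s$ is positive on arcs, $d_Z$ is a distance, and $Z$ is a metric sphere of finite area. The seam is isometric to a circle with its length distance, so it has Assouad dimension one. It contains $\Sigma$.

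Let $x$ be a point of the seam, let $r$ be small, and write $I=I(x,r)$. Every point of $B(x,r)$ is joined to $x$ by a chain of length less than $r$. The first point of that chain on the seam lies in $I$. Hence the southern part of $B(x,r)$ lies in the spherical $r$-neighbourhood of $I$, and the northern part lies in that of $g(I)$. Since $|I|\ge s(I)=2r$, we obtain
\[
 \mu(B(x,r))\le Cr\big(|I|+|g(I)|\big)
\]
with an absolute constant $C$. So \eqref{eq:weld} implies \eqref{eq:volume}, and $Z$ is uniformizable by Theorem \ref{thm:small} (2). The statement about $g$ follows from the last of the results quoted above.
\end{proof}

\begin{rem}\label{rem:singular}
Let $\sigma_1$ and $\sigma_2$ be probability measures on disjoint compact null subsets of $\mathbb{S}^1$, with $\sigma_i(I)\le C|I|\log(1/|I|)$ for short arcs. One may take the natural measures on Cantor sets whose $n$th stage consists of $2^n$ arcs of length $2^{-n}/n$. Let $p_i$ be orientation-preserving circle homeomorphisms with $|p_i(I)|=|I|/2+\pi\sigma_i(I)$, and let $g=p_2\circ p_1^{-1}$.

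Then $s(p_1(I))=|I|/2$, so the denominator in \eqref{eq:weld} is $O(r\log(1/r))$. Corollary \ref{cor:weld} applies, although neither $g$ nor $g^{-1}$ is absolutely continuous.
\end{rem}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Sharpness of the integrability condition}
We prove the last assertion of Theorem \ref{thm:david} using a surface of revolution with a point of positive capacity.

Let $\Phi\colon[u_0,\infty)\to[1,\infty)$ be continuous and increasing, with
\begin{equation}\label{eq:Phi}
 \Phi(u+1)\le4\Phi(u)\quad\text{and}\quad\int_{u_0}^\infty\frac{du}{\Phi(u)}<\infty .
\end{equation}
Set $r_0=e^{-u_0}$ and $\lambda(r)=r\Phi(\log(1/r))$. Let $X$ be the disk $\{r<r_0\}$ with the length distance given in polar coordinates by $dr^2+\lambda(r)^2d\vartheta^2$. The coordinate $r$ is the distance to the origin, and $d\mu=\lambda\,dr\,d\vartheta$. By \eqref{eq:Phi}, we have $1/8\le\lambda(r')/\lambda(r)\le8$ when $r/2\le r'\le2r$, and
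\begin{equation}\label{eq:polearea}
 \mu(\{r<T\})\le CT^2\Phi(\log(1/T))\quad\text{for $0<T\le r_0$},
\end{equation}
where $C$ is absolute. In particular, $X$ is a metric surface.

Let $x$ have radial coordinate $r>0$. If $t\le r/2$, then on $B(x,t)$ the two coordinates differ from those of $x$ by at most $t$ and $8t/\lambda(r)$, respectively. Hence $\Theta(x,t)\le256$. If $t>r/2$, we apply \eqref{eq:polearea} with $T=\min\{3t,r_0\}\ge r$. In either case,
\begin{equation}\label{eq:Mbound}
 \Theta(x,t)\le C_1\Phi(\log(1/r))
\end{equation}
with an absolute constant $C_1$.

By the Cauchy--Schwarz inequality, the radial segments from the origin to the circle $\{r=r_0/2\}$ have modulus at least
\[
 2\pi\Big(\int_0^{r_0/2}\frac{dr}{\lambda(r)}\Big)^{-1},
\]
which is positive by \eqref{eq:Phi}. On a Riemannian surface, the nonconstant paths through a given point have modulus zero. So $X$ is not uniformizable.

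Suppose now that \eqref{eq:div} fails. For $t\ge1$, define
\[
 \mathcal{B}(t)=\sqrt t+\int_1^2\A(C_1vt)\,dv .
\]
This function is continuous and strictly increasing, and it satisfies
\[
 \mathcal{B}(t)\ge\A(C_1t),\qquad\mathcal{B}(4t)\ge\mathcal{B}(t)+1,\qquad\int_1^\infty\frac{\mathcal{B}(t)}{t^2}\,dt<\infty .
\]
Let $u_0=\mathcal{B}(1)$ and $\Phi=\mathcal{B}^{-1}$. Then \eqref{eq:Phi} holds, since
\[
 \int_{u_0}^\infty\frac{du}{\Phi(u)}=\int_1^\infty\frac{\mathcal{B}(t)-u_0}{t^2}\,dt .
\]
Moreover, $\Phi(u)\le u^2$. By \eqref{eq:Mbound}, we have $e^{\A(M_R)}\le1/r$ for every $R$, and
\[
 \int_X\frac{d\mu}{r}=2\pi\int_0^{r_0}\Phi(\log(1/r))\,dr<\infty .
\]
This completes the proof of Theorem \ref{thm:david}.

In these examples $\Sigma$ is a single point, so Theorem \ref{thm:liminf} allows no exceptional points. The choice $\Phi(u)=u^{1+\delta}$, with $0<\delta\le1$ and $u_0=1$, shows that the power of the logarithm in Theorem \ref{thm:small} is optimal.

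\subsection{Arbitrarily slow growth}
We prove the last assertion of Theorem \ref{thm:liminf}. We use a weight that vanishes on a Cantor set, a device familiar from \cite{Raj17} and \cite{IR20}.

Choose numbers $\ell_k$ decreasing to zero, with $1/\ell_k$ an integer, such that $\phi\ge4^{k+4}$ on $(0,\ell_k)$. Define
\[
 U_k=\ell_k\big(\mathbb{Z}+(0,2^{-k-1})\big),\qquad P=[0,1]\setminus\bigcup_{k\ge1}U_k .
\]
Then $P$ is compact and nowhere dense, and $|P|\ge1/2$. By the periodicity of $U_k$,
\begin{equation}\label{eq:gaps}
 |I\setminus P|\ge2^{-k-2}|I|\quad\text{for every interval $I$ with $|I|\ge2\ell_k$}.
\end{equation}

Let $X$ be the plane with the distance
\[
 d(x,y)=\inf_\gamma\int_\gamma\chi_{\R^2\setminus(P\times P)}\,ds ,
\]
the infimum being over rectifiable paths from $x$ to $y$. The function $\tau(t)=\int_0^t\chi_{\R\setminus P}$ is a homeomorphism of the line, and
\[
 \max_{i=1,2}|\tau(x_i)-\tau(y_i)|\le d(x,y)\le|x-y| .
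\]
So $X$ is a metric surface. The measure $\mu$ is at most Lebesgue measure, and the two agree outside $P\times P$.

The ball $B(x,r)$ is contained in a product $I_1\times I_2$ of intervals with $|I_i\setminus P|=2r$. If $\ell_{k+1}\le r<\ell_k$, then \eqref{eq:gaps} gives $|I_i|\le2^{k+4}r$. Hence $\Theta(x,r)\le4^{k+4}\le\phi(r)$. This proves the required bound for all $r<\ell_1$.

Given $0<\delta<1$, the Lebesgue density theorem provides a compact interval $I$ with $|I\setminus P|\le\delta|I|$. Let $\rho$ be admissible for the paths joining the vertical sides of the square $I\times I$ within it. For $y\in I\cap P$, the horizontal segment at height $y$ has speed at most $\chi_{\R\setminus P}$ in $X$. Therefore
\[
 1\le\Big(\int_{I\setminus P}\rho(t,y)\,dt\Big)^2\le\delta|I|\int_{I\setminus P}\rho(t,y)^2\,dt .
\]
Integration over $y\in I\cap P$ shows that this path family has modulus at least $(1-\delta)/\delta$. By symmetry, so does the family joining the horizontal sides. The product of the two moduli of a quadrilateral equals one on a Riemannian surface, so it is bounded on a uniformizable surface. Since $\delta$ is arbitrary, $X$ is not uniformizable. This completes the proof of Theorem \ref{thm:liminf}.

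Taking $\phi(r)=\log(1/r)$ shows that the assumptions on the dimension in Theorem \ref{thm:small} cannot be omitted.

\subsection{Necessity}
The area conditions of Theorems \ref{thm:david}, \ref{thm:liminf} and \ref{thm:small} are not necessary for an individual surface. For instance, glue two hemispheres by a quasisymmetry $g$ that has the form $t\mapsto\operatorname{sgn}(t)|t|^a$, $a>1$, near one point and is locally bi-Lipschitz elsewhere. The resulting sphere is uniformizable by \cite[Proposition 1.4]{Iko21}, although the balls centred at that point have area comparable to $r^{1+1/a}$.

Theorem \ref{thm:criterion} does cover such surfaces, but it then uses cut-off functions that are not built from the distance. We do not know an explicit description of Bessel sets even in the following special case.

\begin{ques}
Can the Bessel subsets of the seam of $Z$ be described by a Wiener-type condition on $g$?
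\end{ques}

\begin{thebibliography}{KKMOZ03}
\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem[BKR07]{BKR07} Z.~Balogh, P.~Koskela and S.~Rogovin, Absolute continuity of quasiconformal mappings on curves, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem[Car62]{Car62} L.~Carleson, Interpolations by bounded analytic functions and the corona problem, \emph{Ann. of Math.} 76 (1962).
\bibitem[Dav88]{Dav88} G.~David, Solutions de l'\'equation de Beltrami avec $\|\mu\|_\infty=1$, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 13 (1988).
\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[Gri99]{Gri99} A.~Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999).
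\bibitem[HK95]{HK95} J.~Heinonen and P.~Koskela, Definitions of quasiconformality, \emph{Invent. Math.} 120 (1995).
\bibitem[HKST15]{HKST15} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem[Iko19]{Iko19} T.~Ikonen, Uniformization of metric surfaces using isothermal coordinates, \emph{Ann. Fenn. Math.} 47 (2022); arXiv:1909.09113.
\bibitem[Iko21]{Iko21} T.~Ikonen, Two-dimensional metric spheres from gluing hemispheres, arXiv:2106.01295.
\bibitem[IR20]{IR20} T.~Ikonen and M.~Romney, Quasiconformal geometry and removable sets for conformal mappings, arXiv:2006.02776.
\bibitem[KKMOZ03]{KKMOZ03} J.~Kauhanen, P.~Koskela, J.~Mal\'y, J.~Onninen and X.~Zhong, Mappings of finite distortion: sharp Orlicz-conditions, \emph{Rev. Mat. Iberoamericana} 19 (2003).
\bibitem[Leh70]{Leh70} O.~Lehto, Homeomorphisms with a given dilatation, \emph{Proceedings of the 15th Scandinavian Congress}, Lecture Notes in Math. 118, Springer, 1970.
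\bibitem[MW21]{MW21} D.~Meier and S.~Wenger, Quasiconformal almost parametrizations of metric surfaces, arXiv:2106.01256.
\bibitem[Nta25]{Nta25} D.~Ntalampekos, Uniformization of metric surfaces: a survey, arXiv:2505.02697.
\bibitem[NR22]{NR22} D.~Ntalampekos and M.~Romney, Polyhedral approximation and uniformization for non-length surfaces, arXiv:2206.01128.
\bibitem[NR23]{NR23} D.~Ntalampekos and M.~Romney, Polyhedral approximation of metric surfaces and applications to uniformization, \emph{Duke Math. J.} 172 (2023); arXiv:2107.07422.
\bibitem[Raj17]{Raj17} K.~Rajala, Uniformization of two-dimensional metric surfaces, \emph{Invent. Math.} 207 (2017).
\bibitem[RRR21]{RRR21} K.~Rajala, M.~Rasimus and M.~Romney, Uniformization with infinitesimally metric measures, \emph{J. Geom. Anal.} 31 (2021); arXiv:1907.07124.
\bibitem[Wil12]{Wil12} M.~Williams, Geometric and analytic quasiconformality in metric measure spaces, \emph{Proc. Amer. Math. Soc.} 140 (2012).
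\end{thebibliography}

\end{document}
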